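# Fair graph partitions by counting swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah and Viswanathan proved that every graph has an efficiently computable balanced partition that is approximately envy-free and in the approximate core, with errors independent of the number of vertices. Their proof uses Bernstein's inequality and the Moser–Tardos algorithmic local lemma. We give a self-contained proof of about a page that uses neither. When a vertex has many more neighbors in one part than in another, we swap a random set of them across. Such a move can be made in many more ways than it can be undone, and this forces the process to stop quickly.

## 1. The theorem and what is new

Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree $\Delta\ge1$, and let $2\le k\le n$. Write $u_v(S)$ for the number of neighbors of $v$ in $S\subseteq V$. For a partition $X=(X_1,\dots,X_k)$ of $V$, write $u_v(X)$ for the number of neighbors of $v$ in its own part. The partition is

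- *balanced* if every part has size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$;
- *$r$-envy-free* if $u_v(X_j)\le u_v(X)+r$ for all $v$ and $j$;
- *in the $(\alpha,\beta)$-core* if no set $S$ of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ satisfies $u_v(S)>\alpha\,u_v(X)+\beta$ for all $v\in S$.

### Previous results

Li, Micha, Nikolov and Shah [5] introduced this model. They obtained envy $O(\sqrt{(n/k)\ln k})$ and, for a different partition, the $(k,k-1)$-core. For $k=2$, Agarwal et al. [3] obtained envy $\max\{\Delta-2,2\}$. The first simultaneous guarantee for general graphs, and the best we know of, is the main theorem of Shah and Viswanathan.

**Theorem 1** ([9, Theorem 1.1]). *A randomized algorithm computes, in expected polynomial time, a balanced partition that is*
$$O\Big(\sqrt{\tfrac{\Delta}{k}\ln(k\Delta)}+\ln(k\Delta)\Big)\text{-envy-free}$$
*and lies in the $\big(k+\sqrt k,\ O(k^{3/2}\ln(k\Delta))\big)$-core.*

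The only proof we know of is the one in [9]. It divides $V$ into blocks of size $k$ and labels each block by an independent random permutation. It writes each $u_v(X_j)$ as a sum of independent indicators and bounds both tails by Bernstein's inequality. After a union bound over the parts, it applies the Moser–Tardos theorem [7], whose proof uses witness trees and a branching process.

### What is new

The contribution is a simpler proof of Theorem 1. Call a partition **$t$-even** if
$$\sqrt{u_v(X_a)}\le\sqrt{u_v(X_b)}+t\qquad\text{for all }v\in V\text{ and all }a,b\in[k].$$
Evenness implies both fairness properties in a few lines (Lemma 3), and we prove the following directly.

**Theorem 2.** *Let $t\ge 9\sqrt{\ln(k\Delta)}$. Started from any balanced partition, the algorithm of Section 2.2 stops at a balanced $t$-even partition after fewer than $n$ moves, with probability at least $1-5^{-n}$.*

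The new ingredient is the move. Instead of resampling a neighborhood, it transfers half the surplus from one part to another. A resampling proof must show that a random neighborhood is rarely uneven, so it needs a tail bound even when paired with a short proof of the local lemma. Our analysis only compares the number of ways to make a move with the number of ways to undo it, which is a ratio of two binomial coefficients. It needs no random initial partition, independence, moment generating function or witness tree.

The proof cites no theorem. It uses only elementary estimates such as $1-x\le e^{-x}$ and $\binom Nn\le(eN/n)^n$. We have not optimized the absolute constants, which are larger than those in [9].

Section 3 gives a separate short proof of the deterministic companion result [9, Theorem 1.2]. The core results of [9] that are specific to $k=2$ are not treated here.

### Credit

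Keeping balance with blocks (our rows), and bounding a deviator's utility by its degree, are taken from [9]. Counting the executions of a local search backwards is Moser's entropy compression idea [6]. Achlioptas and Iliopoulos [1] developed it for general moves and arbitrary starting states. The ratio of backward to forward choices corresponds to the "charge" in [2]. We use these ideas but no result from these papers.

## 2. Proof of the main theorem

### 2.1 Even partitions are fair

**Lemma 3.** *A balanced $t$-even partition is $(2t\sqrt{\Delta/k}+t^2)$-envy-free and lies in the $(k+\sqrt k,\ 2k^{3/2}t^2)$-core.*

*Proof.* Fix $v$ and let $m=\min_j u_v(X_j)$, so that $m\le\Delta/k$. Every $u_v(X_j)$ lies between $m$ and $(\sqrt m+t)^2=m+2t\sqrt m+t^2$. This gives the envy bound.

Now put $u=u_v(X)$. By the AM–GM inequality, $2kt\sqrt u\le\sqrt k\,u+k^{3/2}t^2$. So for every set $S$,
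$$u_v(S)\le\sum_{j=1}^k u_v(X_j)\le k(\sqrt u+t)^2\le(k+\sqrt k)\,u+2k^{3/2}t^2 .$$
Hence no vertex belongs to a blocking set. ∎

### 2.2 The algorithm

Seat the vertices in an array with $\lceil n/k\rceil$ rows and $k$ columns, so that column $j$ is the part $X_j$ and all empty cells are in the last row. We will only exchange the contents of two cells in the same row. The partition therefore stays balanced. Since each vertex keeps its row, at most $k^n$ seatings can occur.

A **complaint** of a vertex $v$ is a tuple $(a,b,A,B)$ with
$$A=u_v(X_a),\qquad B=u_v(X_b),\qquad \sqrt A>\sqrt B+t .$$
The partition is $t$-even exactly when no vertex has a complaint. A complaint is answered as follows.

> **Move.** Put $s=\lfloor (A-B)/2\rfloor$. Choose a uniformly random set of $s$ of the $A$ neighbors of $v$ in column $a$. Exchange each of them with the contents of column $b$ in its row.

We do not need the move to cure the complaint.

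Let $\Gamma(v)$ be the set of vertices $w$ such that some row contains both a neighbor of $v$ and a neighbor of $w$ (possibly the same vertex). The neighbors of $v$ occupy at most $\Delta$ rows, which hold at most $k\Delta$ vertices. Hence $|\Gamma(v)|\le k\Delta^2$. The set $\Gamma(v)$ never changes, because vertices keep their rows.

> **Algorithm.** Start with a list of all $n$ vertices and read its entries in order. If the current entry $v$ has a complaint, make the move for its lexicographically first complaint, and append the vertices of $\Gamma(v)$ to the list in a fixed order. Stop when every entry has been read.

A move at $v$ changes the numbers $u_w(X_j)$ only for $w\in\Gamma(v)$, and a complaining vertex $v$ belongs to $\Gamma(v)$. So after each step, every vertex with a complaint has an unread entry. If the algorithm stops, the partition is therefore $t$-even.

### 2.3 Proof of Theorem 2

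Suppose the algorithm makes at least $n$ moves. Its **log** is the sequence of vertices and complaints
$$(v_i,a_i,b_i,A_i,B_i),\qquad i=1,\dots,n,$$
of the first $n$ moves. The log determines the sizes $s_i$ of the chosen sets, but does not record the sets themselves.

**There are few logs.** The first $n$ moves occur at distinct positions among the first $n+nk\Delta^2\le 2nk\Delta^2$ entries of the list. The set of these positions determines $v_1,\dots,v_n$ in turn, because $v_1,\dots,v_{i-1}$ determine the list as it stands before move $i$. Each complaint has at most $k^2\Delta^2$ possible values, since $0\le B<A\le\Delta$. So the number of logs is at most
$$\binom{2nk\Delta^2}{n}(k^2\Delta^2)^n\le(6k^3\Delta^4)^n. \tag{1}$$

**Each log is unlikely.** Fix a log, and consider the sequences $(S_1,\dots,S_n)$ of chosen sets that produce it. Each such sequence occurs with probability $\prod_i\binom{A_i}{s_i}^{-1}$.

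We count these sequences backwards. There are at most $k^n$ possibilities for the seating after move $n$. In the seating after move $i$, the vertex $v_i$ has at most $B_i+s_i$ neighbors in column $b_i$, and $S_i$ consists of $s_i$ of them. Given that seating, there are thus at most $\binom{B_i+s_i}{s_i}$ possibilities for $S_i$. Swapping $S_i$ back to column $a_i$ recovers the seating before move $i$. Therefore
$$\Pr[\text{this log occurs}]\le k^n\prod_{i=1}^n\frac{\binom{B_i+s_i}{s_i}}{\binom{A_i}{s_i}}. \tag{2}$$

For any complaint,
$$A-B=(\sqrt A-\sqrt B)(\sqrt A+\sqrt B)>t\sqrt A\ge3,$$
so $s\ge(A-B)/3>t\sqrt A/3$. Also $B+s\le A-s$. Hence
$$\frac{\binom{B+s}{s}}{\binom As}\le\prod_{j=0}^{s-1}\frac{A-s-j}{A-j}\le\Big(1-\frac sA\Big)^{s}\le e^{-s^2/A}\le e^{-t^2/9}\le(k\Delta)^{-9}. \tag{3}$$

Combining (1), (2) and (3), and using $k\Delta\ge2$, we get
$$\Pr[\text{at least }n\text{ moves}]\le\big(6k^3\Delta^4\cdot k\cdot(k\Delta)^{-9}\big)^n\le(6/32)^n<5^{-n}.$$
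If fewer than $n$ moves are made, the list is finite and the algorithm stops. ∎

### 2.4 Proof of Theorem 1

Take $t=9\big\lceil\sqrt{\log_2(k\Delta)}\,\big\rceil$. This satisfies the hypothesis of Theorem 2 and is $O(\sqrt{\ln(k\Delta)})$. Run the algorithm from any balanced partition, and restart it if it makes an $n$th move.

An attempt reads at most $2nk\Delta^2$ entries and spends polynomial time on each. (Since $t$ is an integer, complaints can be tested exactly by squaring.) By Theorem 2, the expected number of attempts is less than $2$. The output is balanced and $t$-even, so Lemma 3 gives both guarantees. ∎

## 3. The deterministic companion

Theorem 1.2 of [9] states that the guarantees of Theorem 1 can be achieved deterministically with $\ln n$ in place of $\ln(k\Delta)$. The proof there uses a hypergeometric Bernstein inequality and conditional tail probabilities. The result also follows from Lemma 3 and the next proposition. Its proof is a greedy potential argument of the standard kind [4, 8].

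**Proposition 4.** *A balanced $\sqrt{30\ln n}$-even partition can be computed in deterministic polynomial time.*

*Proof.* Start from any seating as in Section 2.2. We fix the rows one at a time, each in one of its $k$ cyclic shifts, so the result is balanced.

Keep a weight for every tuple $(v,a,b,q)$ with $v\in V$, distinct $a,b\in[k]$, and $q\in\{2,\dots,2n\}$. All weights start at $1$, so their total is at most $2n^2k^2\le n^5$. When a row is fixed, multiply the weight of $(v,a,b,q)$ by $1+z/q$, where
$$z=\mathbf 1[\text{cell }a\text{ of the row holds a neighbor of }v]-\mathbf 1[\text{cell }b\text{ of the row holds a neighbor of }v].$$
Each $z$ averages to $0$ over the $k$ shifts. So some shift does not increase the total weight, and we choose such a shift. The weights are positive rationals of polynomial bit length. The procedure therefore takes polynomial time, and every final weight is at most $n^5$.

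Suppose that in the end $A=u_v(X_a)$ exceeds $B=u_v(X_b)$. Summing over the rows gives $\sum z=A-B$ and $\sum z^2\le A+B$. Put $\rho=(A+B)/(A-B)\in[1,n]$ and $q=\lceil2\rho\rceil$. Then $q\in\{2,\dots,2n\}$ and $2\rho\le q\le3\rho$.

Take the logarithm of the weight of $(v,a,b,q)$, and use $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. This gives
$$5\ln n\ \ge\ \frac{A-B}{q}-\frac{A+B}{q^2}\ \ge\ \frac{A-B}{2q}\ \ge\ \frac{(A-B)^2}{6(A+B)}\ \ge\ \frac{(\sqrt A-\sqrt B)^2}{6}.$$
Hence $\sqrt A-\sqrt B\le\sqrt{30\ln n}$. ∎
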